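# Sharp extrapolation for operator-valued paraproducts and Haar multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mei proved that an operator-valued dyadic paraproduct that is bounded on one noncommutative $L^p$ space is bounded on all of them, $1<p<\infty$, provided its symbol lies in operator-norm BMO. We determine what happens with no such hypothesis. Boundedness on one $L^{p_0}$ implies boundedness for $1<p\le\max(2,p_0)$, and this range is optimal. The norm grows at most like $(p-1)^{-3/2}$ as $p\to1$. This order is sharp, and the weak type $(1,1)$ inequality fails. For the full range of $p$, a row BMO condition suffices. For Haar multipliers, boundedness on one $L^p$ always implies boundedness on all of them.

## 1. Introduction

### Setting

Let $(\mathcal N,\tau)$ be a von Neumann algebra with a normal semifinite faithful trace. Let $(\mathcal N_k)_{k\ge0}$ be a filtration with weak\*-dense union and trace-preserving conditional expectations $E_k$. Put $d_0=E_0$, $d_k=E_k-E_{k-1}$, $f_k=E_kf$ and $df_k=d_kf$.

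A *symbol* $\varphi$ is a sequence $d\varphi_k\in\mathcal N_k$, $k\geq1$, with $E_{k-1}d\varphi_k=0$. Its paraproduct and Haar multiplier are
$$\pi_\varphi f=\sum_{k\ge1}d\varphi_k\,f_{k-1},\qquad \Lambda_\varphi=\pi_\varphi+(\pi_{\varphi^*})^*.$$
Truncating the symbol at time $n$ compresses these operators by $E_n$. Their norms $\|\cdot\|_{p\to p}$ on $L^p(\mathcal N)$ are therefore the suprema of the norms of the truncations. Put
$$\|\varphi\|_{\mathrm{BMO}_c}^2=\sup_{m\ge1}\Big\|E_m\sum_{k\ge m}|d\varphi_k|^2\Big\|_\infty,\qquad \|\varphi\|_{\mathrm{BMO}_r}=\|\varphi^*\|_{\mathrm{BMO}_c},\qquad \|d\varphi\|_\infty=\sup_k\|d\varphi_k\|_\infty.$$

The *dyadic case* is $\mathcal N=L^\infty(\mathbb T)\bar\otimes\mathcal M$, where $\mathcal M$ is semifinite and $\mathbb T=[0,1)$ has the dyadic filtration. Then $\Lambda_\varphi f=\sum_k d\varphi_kf_k$. Writing $\langle\cdot\rangle_I$ for the average over a dyadic interval $I$, the operator-norm BMO space is defined by
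$$\|\varphi\|_{\mathrm{BMO}_{\mathcal M}}^2=\sup_I\big\langle\|\varphi-\langle\varphi\rangle_I\|_{\mathcal M}^2\big\rangle_I.$$
It is contained in $\mathrm{BMO}_c\cap\mathrm{BMO}_r$, in general strictly.

The letters $c,C$ denote positive absolute constants, and $C_p$ depends only on $p$.

### Previous results

* Mei [M2] proved in the dyadic case that, if $\varphi\in\mathrm{BMO}_{\mathcal M}$, boundedness of $\pi_\varphi$ on one $L^p$ implies boundedness for all $1<p<\infty$. He asked whether the hypothesis can be removed. Under the same hypothesis he proved that $\Lambda_\varphi$ is bounded on every $L^p$. The case $p=2$ of this is due to Blasco and Pott [BP], who also showed that the hypothesis is not necessary there.
* Wei and Zhang [WZ] extended both theorems to $d$-adic martingales, still assuming $\varphi\in\mathrm{BMO}_{\mathcal M}$. The Haar multiplier estimates of Hong, Liu and Mei [HLM] use the same hypothesis.
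* For regular filtrations of finite algebras, Mei [M1] proved that if $\pi_\varphi$ and $\pi_{\varphi^*}$ are both bounded on $L^p$, then both are bounded on $L^q$ for $q>p$. He left $q<p$ open, and asked whether these operators must be of weak type $(1,1)$.
* Hong, López-Sánchez, Martell and Parcet [HLMP] treated arbitrary filtrations, assuming that $\pi_\varphi$ and $\pi_{\varphi^*}$ are both $L^2$-bounded. They obtained $L^p$-boundedness for $p>2$. For $p<2$ they obtained the weaker estimate
$$\inf_{f=g+h}\big(\|\pi_\varphi g\|_p+\|\pi_{\varphi^*}h^*\|_p\big)\lesssim\|f\|_p,$$
with a weak type analogue for regular filtrations.

### New results

**Theorem A.** *Let $\varphi$ be any symbol.*

1. *For every filtration and $1<p\le2$,*
$$\|\pi_\varphi\|_{p\to p}\le C(p-1)^{-3/2}\|\pi_\varphi\|_{2\to2}.$$
2. *For every filtration and $2\le p<\infty$,*
$$C_p^{-1}\|\pi_\varphi\|_{2\to2}\le\|\pi_\varphi\|_{p\to p}\le C_p\big(\|\pi_\varphi\|_{2\to2}+\|\varphi\|_{\mathrm{BMO}_r}\big).$$
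3. *In the dyadic case, $\|\pi_\varphi\|_{2\to2}\le C\|\pi_\varphi\|_{p\to p}$ for all $1<p<\infty$.*

The upper bound in (2) is known [M1, HLMP], and we recall its short proof. The main point is (1). Together with interpolation, the theorem gives the following improvement of Mei's extrapolation theorem.

**Corollary.** *In the dyadic case, suppose $\pi_\varphi$ is bounded on $L^{p_0}$ for some $1<p_0<\infty$. Then it is bounded on $L^p$ for $1<p\le\max(2,p_0)$. If also $\varphi\in\mathrm{BMO}_r$, it is bounded for all $1<p<\infty$.*

Parts (1) and (2), combined with the theorem of [M1], also settle affirmatively the case $q<p$ left open there.

**Theorem B.** *In the dyadic case, for every symbol and every $1<p<\infty$,*
$$C_p^{-1}\|\Lambda_\varphi\|_{2\to2}\le\|\Lambda_\varphi\|_{p\to p}\le C_p\|\Lambda_\varphi\|_{2\to2}.$$
*For an arbitrary filtration, the same holds after adding $\|d\varphi\|_\infty$ to each operator norm.*

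Thus the sufficient condition $\mathrm{BMO}_{\mathcal M}$ in Mei's multiplier theorem is replaced by a necessary and sufficient one.

**Theorem C.** *Consider the dyadic case.*

1. *For $\mathcal M=B(\ell^2)$, the sets $\{p\in(1,\infty):\|\pi_\varphi\|_{p\to p}<\infty\}$ that occur are exactly*
$$\varnothing,\qquad (1,P]\quad(2\le P<\infty),\qquad (1,P)\quad(2<P\le\infty).$$
*Each occurs for a Bochner integrable symbol.*
2. *Let $\mathcal M$ be $B(\ell^2)$ or a $\mathrm{II}_1$ factor. There is a self-adjoint $\varphi\in\mathrm{BMO}_{\mathcal M}$ such that $\pi_\varphi$ is bounded on $L^p$ for all $1<p<\infty$, is not of weak type $(1,1)$, and satisfies*
$$\|\pi_\varphi\|_{p\to p}\ge c(p-1)^{-3/2}\qquad(1<p\le2).$$

Part (1) answers the question of [M2] negatively, and part (2) does the same for the weak type question of [M1].

The method is to convert an $L^2$ bound into a bounded solution of an operator Riccati recursion. This is modelled on the ground state representation of Schrödinger forms; see [JMV]. We apply it to $f_k^{p/2}$, as in the Stroock–Varopoulos inequality.

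## 2. Conventions and standard tools

In Sections 2–6 we fix $n$, truncate all symbols at time $n$, and replace $\mathcal N$ by $\mathcal N_n$. All operator norms are then finite, and no constant depends on $n$. By density we may take $f\in L^1\cap\mathcal N$.

Besides Hölder's inequality, complex interpolation and the operator Jensen inequality, we use four published noncommutative results.

**(T1) Doob's inequality** [J, JX]. If $1<p\le2$ and $f\in L^p_+$, there is $A\in L^p_+$ with $f_k\le A$ for all $k$ and $\|A\|_p\le C(p-1)^{-2}\|f\|_p$.

**(T2) Unconditionality** [PX, R]. For $1<p<\infty$ and signs $\varepsilon_k$, we have $\|\sum_k\varepsilon_kd_k\|_{p\to p}\le C_p$.

**(T3) Interpolation** [Mu]. Suppose $\tau$ is finite. A linear map of norm at most $B$ both on $L^2$ and from $\mathcal N$ to $\mathrm{BMO}_c\cap\mathrm{BMO}_r$, with range in $\ker E_0$, has norm at most $C_pB$ on $L^p$ for $2<p<\infty$.

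**(T4) Excision** [AAP]. If $\omega$ is a pure state of a unital C\*-algebra, there is a net of positive norm-one elements $b_i$ with $\|b_i(x-\omega(x))b_i\|\to0$ for every $x$.

We also need two instances of Klein's trace inequality. Let $x,y\in L^1\cap\mathcal N$ be positive, let $1<p\le2$, and let $G\in C^1[0,\infty)$ be concave with $G(0)=0$. Then
$$(p-1)\|x^{p/2}-y^{p/2}\|_2^2\le\tau(x^p)-\tau(y^p)-p\,\tau\big(y^{p-1}(x-y)\big),\tag{2.1}$$
$$\tau\big(G'(x)(x-y)\big)\le\tau(G(x))-\tau(G(y)).\tag{2.2}$$

For scalars, (2.2) is concavity, and (2.1) rearranges to the weighted arithmetic–geometric mean inequality
$$p\,xy^{p-1}\le(2-p)x^p+2(p-1)x^{p/2}y^{p/2}.$$
If $x,y$ have finite spectrum, work in the finite-trace corner given by the join of their supports. Sum the scalar inequalities against the nonnegative weights $\tau(1_{\{s\}}(x)1_{\{t\}}(y))$. The general case follows by approximating $x$ by $2^{-m}\lfloor2^mx\rfloor$, and likewise $y$.

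## 3. A Riccati recursion

**Lemma 1.** *Let $\alpha_k\in\mathcal N_k$, $0\le k\le n$, be self-adjoint, with $E_k\alpha_{k+1}\ge0$ for $k<n$. Suppose that for some $0\le\kappa<1$,*
$$\sum_{j=k}^n\tau(f_j^*\alpha_jf_j)\le\kappa\|f\|_2^2\qquad(f\in L^2,\ 0\le k\le n).\tag{3.1}$$
*Then the backward recursion*
$$H_n=1,\qquad W_k=H_k-\alpha_k,\qquad H_{k-1}=\big(E_{k-1}(W_k^{-1})\big)^{-1}$$
*defines elements $H_k,W_k\in\mathcal N_k$ with $W_k\ge1-\kappa$ and $0\le H_k\le1$. The operators $D_k=W_{k+1}-H_k$ satisfy*
$$E_kD_k=E_k(D_kW_{k+1}^{-1}D_k).\tag{3.2}$$
*For any $g_k\in L^2(\mathcal N_k)$, with $\delta_k=g_{k+1}-g_k$,*
$$
\begin{aligned}
\|g_n\|_2^2-\sum_{k=0}^n\tau(g_k^*\alpha_kg_k)
={}&\tau(g_0^*W_0g_0)+\sum_{k<n}\big\|W_{k+1}^{-1/2}D_kg_k+W_{k+1}^{1/2}\delta_k\big\|_2^2\\
&+2\operatorname{Re}\sum_{k<n}\tau(g_k^*H_k\delta_k).
\end{aligned}\tag{3.3}
$$

*Proof.* Suppose $W_j$ is defined and $W_j\ge1-\kappa$ for all $j>k$. This is vacuous for $k=n$. Then $H_k,\dots,H_n$ are bounded, positive and invertible. Given $y\in L^2(\mathcal N_k)$, define
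$$f_k=y,\qquad f_{j+1}=W_{j+1}^{-1}H_jf_j\quad(k\le j<n).$$
Since $E_j(W_{j+1}^{-1})=H_j^{-1}$, this is a martingale, and
$$\tau(f_{j+1}^*W_{j+1}f_{j+1})=\tau(f_j^*H_jf_j)=\tau(f_j^*W_jf_j)+\tau(f_j^*\alpha_jf_j).$$
Summing and using (3.1),
$$\tau(y^*W_ky)=\|f_n\|_2^2-\sum_{j=k}^n\tau(f_j^*\alpha_jf_j)\ge(1-\kappa)\|f_n\|_2^2\ge(1-\kappa)\|y\|_2^2.$$
Hence $W_k\ge1-\kappa$, and the recursion continues.

Next,
$$D_kW_{k+1}^{-1}D_k=W_{k+1}-2H_k+H_kW_{k+1}^{-1}H_k.$$
Applying $E_k$ gives (3.2). In particular $E_kD_k\ge0$, so $H_k\le E_kW_{k+1}\le E_kH_{k+1}$. By backward induction, $H_k\le1$.

Finally, expanding $g_{k+1}=g_k+\delta_k$ gives
$$
\begin{aligned}
\tau(g_{k+1}^*W_{k+1}g_{k+1})-\tau(g_k^*H_kg_k)
={}&\tau(g_k^*D_kg_k)+2\operatorname{Re}\tau(g_k^*D_k\delta_k)+\tau(\delta_k^*W_{k+1}\delta_k)\\
&+2\operatorname{Re}\tau(g_k^*H_k\delta_k).
\end{aligned}
$$
By (3.2), the first term on the right equals $\|W_{k+1}^{-1/2}D_kg_k\|_2^2$. So the first three terms form the square in (3.3). Summing over $k<n$ and using $H_k=W_k+\alpha_k$ proves (3.3). ∎

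## 4. Carleson embedding below $L^2$

For positive $\alpha_k\in\mathcal N_k$, let $K(\alpha)$ be the least constant such that
$$\sum_{k=0}^n\tau(f_k^*\alpha_kf_k)\le K(\alpha)^2\|f\|_2^2\qquad(f\in L^2).$$

**Proposition 2.** *For $1<p\le2$ and positive $f\in L^1\cap\mathcal N$,*
$$\sum_k\tau(\alpha_kf_k^p)\le\frac p{p-1}K(\alpha)^2\,\tau(f^p).$$

*Proof.* By homogeneity in $\alpha$, it suffices to prove the bound $\frac p{p-1}\tau(f^p)$ when $K(\alpha)<1$. Lemma 1 then applies. Take $g_k=f_k^{p/2}$.

The function $t^p$ is operator convex, so $E_k(g_{k+1}^2)\ge g_k^2$. Since $H_k\in\mathcal N_k$ and $0\le H_k\le1$,
$$2\operatorname{Re}\tau(g_kH_k\delta_k)=\tau\big(H_k(g_{k+1}^2-g_k^2)\big)-\tau(\delta_kH_k\delta_k)\ge-\|\delta_k\|_2^2.$$
Therefore (3.3) yields
$$\sum_k\tau(\alpha_kf_k^p)\le\tau(f^p)+\sum_{k<n}\|\delta_k\|_2^2.$$
Apply (2.1) with $x=f_{k+1}$ and $y=f_k$. As $\tau(f_k^{p-1}df_{k+1})=0$, we get
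$$(p-1)\|\delta_k\|_2^2\le\tau(f_{k+1}^p)-\tau(f_k^p).$$
Summing over $k$ finishes the proof. ∎

**Proposition 3.** *For $1<p<2$ and $f\in L^1\cap\mathcal N$,*
$$\Big\|\Big(\sum_kf_k^*\alpha_kf_k\Big)^{1/2}\Big\|_p\le C(p-1)^{-3/2}K(\alpha)\|f\|_p.$$

*Proof.* The left side is the $L^p$ norm of the column $(\alpha_k^{1/2}f_k)_k$, so it is a seminorm in $f$. Splitting $f$ into four positive parts, we may assume $f\ge0$.

Put $\theta=1-p/2\in(0,1/2)$ and take $A$ from (T1). By operator monotonicity, $f_k^{2\theta}\le A^{2\theta}$. Hence $f_k^\theta=u_kA^\theta$ for contractions $u_k\in\mathcal N$, and
$$\alpha_k^{1/2}f_k=\big(\alpha_k^{1/2}f_k^{p/2}u_k\big)A^\theta.$$
Since $1/p=1/2+\theta/p$, Hölder's inequality and Proposition 2 bound the column norm by
$$\Big(\sum_k\tau(\alpha_kf_k^p)\Big)^{1/2}\|A\|_p^\theta\le\Big(\frac p{p-1}\Big)^{1/2}\Big(\frac C{(p-1)^2}\Big)^{\theta}K(\alpha)\|f\|_p.$$
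The claim follows because $\theta<1/2$. ∎

The next lemma passes from square functions to sums. Its proof is the familiar factorization argument for conditioned Hardy spaces; compare [BCPY].

**Lemma 4.** *Let $1<p<2$. Let $x_k\in L^1\cap\mathcal N$ and positive $\sigma_k\in L^1\cap\mathcal N_k$ satisfy*
$$\Big\|\sum_kx_ky_k\Big\|_2^2\le\sum_k\tau(y_k^*\sigma_ky_k)\qquad\text{for all }y_k\in\mathcal N_k.\tag{4.1}$$
*Then $\|\sum_kx_k\|_p\le\sqrt2\,\|(\sum_k\sigma_k)^{1/2}\|_p$.*

*Proof.* Put $\theta=1-p/2$, $S_k=\sigma_0+\dots+\sigma_k$ and $S_{-1}=0$. For $\epsilon>0$ set
$$\Delta_l=S_l^\theta-S_{l-1}^\theta\ge0,\qquad v_k=(S_k+\epsilon)^{-\theta},\qquad z_l=\sum_{k\ge l}x_kv_k\Delta_l^{1/2}.$$
Use (4.1) for each $l$, and then (2.2) with $G(t)=\int_0^t(s+\epsilon)^{-\theta}\,ds$. This gives
$$\sum_l\|z_l\|_2^2\le\sum_k\tau(\sigma_kv_kS_k^\theta v_k)\le\sum_k\tau(\sigma_kv_k)\le\tau(G(S_n))\le\frac2p\,\tau(S_n^{p/2}).$$
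By Hölder's inequality for the product of a row and a column,
$$\Big\|\sum_kx_kv_kS_k^\theta\Big\|_p=\Big\|\sum_lz_l\Delta_l^{1/2}\Big\|_p\le\Big(\sum_l\|z_l\|_2^2\Big)^{1/2}\|S_n^{\theta/2}\|_{p/\theta}\le\sqrt2\,\|S_n^{1/2}\|_p.$$
As $\epsilon\downarrow0$, the operator $v_kS_k^\theta$ increases to the support projection $e_k$ of $S_k$. Testing (4.1) with the single nonzero entry $y_k=1-e_k$ shows that $x_ke_k=x_k$. So the left side tends to $\|\sum_kx_k\|_p$. ∎

**Proposition 5.** *For positive $\alpha_k\in\mathcal N_k$, the operator $T_\alpha f=\sum_k\alpha_kf_k$ satisfies $\|T_\alpha\|_{p\to p}\le C_pK(\alpha)^2$ for $1<p<\infty$.*

*Proof.* On $L^2$, the operator $T_\alpha$ is positive and has norm $K(\alpha)^2$. By duality it suffices to treat $p<2$. For $z_k\in L^2(\mathcal N_k)$ and $h\in L^2$, Cauchy–Schwarz gives
$$\Big|\tau\Big(h^*\sum_k\alpha_kz_k\Big)\Big|=\Big|\sum_k\tau(h_k^*\alpha_kz_k)\Big|\le K(\alpha)\|h\|_2\Big(\sum_k\tau(z_k^*\alpha_kz_k)\Big)^{1/2}.$$
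Taking $z_k=f_ky_k$ proves (4.1) for $x_k=\alpha_kf_k$ and $\sigma_k=K(\alpha)^2f_k^*\alpha_kf_k$. Apply Lemma 4 and Proposition 3. ∎

## 5. Proof of Theorem A

### Part (1)

Assume $p<2$. Put $\alpha_k=E_k|d\varphi_{k+1}|^2$, with $d\varphi_{n+1}=0$. Orthogonality of martingale differences gives $K(\alpha)=\|\pi_\varphi\|_{2\to2}$. It also gives (4.1), with equality, for
$$x_k=d\varphi_{k+1}f_k,\qquad\sigma_k=f_k^*\alpha_kf_k.$$
Lemma 4 and Proposition 3 now prove (1).

### Part (2)

Let $p'$ be the conjugate exponent. By interpolation and part (1),
$$\|\pi_\varphi\|_{2\to2}^2\le\|\pi_\varphi\|_{p\to p}\|\pi_\varphi\|_{p'\to p'}\le C_p\|\pi_\varphi\|_{p\to p}\|\pi_\varphi\|_{2\to2}.$$
The norms are finite, so the lower bound follows.

For the upper bound, let $\|f\|_\infty\le1$ and $x=\pi_\varphi f$. Then $dx_k\,dx_k^*\le d\varphi_k\,d\varphi_k^*$. Hence both $\|x\|_{\mathrm{BMO}_r}$ and $\|dx\|_\infty$ are at most $\|\varphi\|_{\mathrm{BMO}_r}$.

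For $y\in L^2(\mathcal N_m)$ and $k>m$ we have $d_k(\pi_\varphi(fy))=dx_k\,y$. Consequently
$$\Big\|E_m\sum_{k>m}|dx_k|^2\Big\|_\infty\le\|\pi_\varphi\|_{2\to2}^2.\tag{5.1}$$
Thus $\pi_\varphi$ maps $\mathcal N$ to $\mathrm{BMO}_c\cap\mathrm{BMO}_r$ with norm at most $\|\pi_\varphi\|_{2\to2}+\|\varphi\|_{\mathrm{BMO}_r}$.

If $\tau$ is finite, apply (T3). In general, apply the finite case to $e\varphi e$ in $e\mathcal Ne$, for finite-trace projections $e\in\mathcal N_0$ increasing to $1$. This compression increases neither norm on the right side of the estimate.

### Part (3)

Let $B=\|\pi_\varphi\|_{p\to p}$. All functions below are $\mathcal M$-valued and constant on dyadic intervals of length $2^{-n}$.

*Reduction to a Hilbert seminorm.* Fix a pure state $\omega$ of $\mathcal M$, not necessarily normal, and put $|x|_\omega=\omega(x^*x)^{1/2}$. Take $b_i$ from (T4), and choose nonzero finite-trace projections $q_i\le1_{[1/2,1]}(b_i)$. Then
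$$\|q_i(x-\omega(x))q_i\|\le4\|b_i(x-\omega(x))b_i\|\to0.$$
Applied to $x^*x$, this shows that $\|xq_i\|_p/\|q_i\|_p\to|x|_\omega$ for all $x\in\mathcal M$. Since $\pi_\varphi(fq_i)=(\pi_\varphi f)q_i$, we obtain
$$\int|\pi_\varphi f|_\omega^p\le B^p\int|f|_\omega^p.\tag{5.2}$$

*A local estimate.* On a dyadic interval $I$, the function $\pi_\varphi f-\pi_\varphi(f1_I)$ is constant. So (5.2) gives
$$\big\langle|\pi_\varphi f-\langle\pi_\varphi f\rangle_I|_\omega\big\rangle_I\le2B\sup_I|f|_\omega.$$
Write $\pi_\varphi f=\sum_Jc_J\langle f\rangle_Jh_J$, where the $h_J$ are the $L^2$-normalized Haar functions and $c_J\in\mathcal M$. The classical vector-valued John–Nirenberg inequality on $I$, together with orthogonality, yields
$$\sum_{J\subseteq I}|c_J\langle f\rangle_J|_\omega^2\le CB^2|I|\sup_I|f|_\omega^2.\tag{5.3}$$

*Stopping intervals.* Put $u=|f|_\omega$. Define a family $\mathcal P$ recursively, starting with $\mathbb T$. The children of $I\in\mathcal P$ are the maximal dyadic $J\subset I$ with $\langle u\rangle_J>2\langle u\rangle_I$. They cover at most half of $I$, so the dyadic maximal inequality gives
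$$\sum_{I\in\mathcal P}\langle u\rangle_I^2|I|\le C\int u^2.$$

Let $f^I$ be obtained from $f1_I$ by replacing $f$ with its average on each child of $I$. Then $|f^I|_\omega\le4\langle u\rangle_I$. If $I$ is the smallest member of $\mathcal P$ containing $J$, then $\langle f\rangle_J=\langle f^I\rangle_J$. Apply (5.3) to each $f^I$ and sum:
$$\omega\Big(\int|\pi_\varphi f|^2\Big)=\sum_J|c_J\langle f\rangle_J|_\omega^2\le CB^2\,\omega\Big(\int|f|^2\Big).$$
Pure states determine the order of $\mathcal M$. Hence $\int|\pi_\varphi f|^2\le CB^2\int|f|^2$ in $\mathcal M$. Taking traces proves (3). ∎

## 6. Proof of Theorem B

We first prove, for every filtration and $1<p<\infty$,
$$\|\Lambda_\varphi\|_{p\to p}\le C_p\big(\|\Lambda_\varphi\|_{2\to2}+\|d\varphi\|_\infty\big).\tag{6.1}$$
Theorem A cannot be applied directly, because $\|\Lambda_\varphi\|_{2\to2}$ does not control $\|\pi_\varphi\|_{2\to2}$ [M1, BP]. Instead we use Lemma 1 to decompose the symbol.

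**Step 1: the decomposition.** Since $\Lambda_{\varphi^*}=\Lambda_\varphi^*$, we may pass to real and imaginary parts and assume $\varphi=\varphi^*$. Normalize so that
$$2\|\Lambda_\varphi\|_{2\to2}+\|d\varphi\|_\infty\le\tfrac12.$$
Put $\alpha_0=0$ and $\alpha_k=d\varphi_k$ for $k\ge1$. Expanding $f_j=f_{j-1}+df_j$ gives, for $k\ge1$,
$$\sum_{j\ge k}\tau(f_j^*\alpha_jf_j)=\tau(f^*\Lambda_\varphi f)-\tau(f_{k-1}^*\Lambda_\varphi f_{k-1})+\sum_{j\ge k}\tau(df_j^*\,d\varphi_j\,df_j).$$
Hence, for all $k\ge0$,
$$\Big|\sum_{j\ge k}\tau(f_j^*\alpha_jf_j)\Big|\le\tfrac12\|f\|_2^2.\tag{6.2}$$

Lemma 1 applies with $\kappa=1/2$. Since $W_k=H_k-\alpha_k$, it gives $1/2\le W_k\le3/2$. Put $\beta_n=0$ and, for $k<n$,
$$\beta_k=E_kD_k\ge0,\qquad d\psi_{k+1}=D_k-\beta_k=W_{k+1}-E_kW_{k+1}.$$
Let $b=\sum_k\beta_k$. Summing the identities $H_{k+1}-H_k=d\varphi_{k+1}+D_k$ gives
$$\sum_kd\varphi_k+\sum_kd\psi_k+b=1-H_0\in\mathcal N_0.$$
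Regarding $b$ as the symbol $(d_kb)_{k\ge1}$, we conclude that
$$\Lambda_\varphi=-\Lambda_\psi-\Lambda_b.\tag{6.3}$$

**Step 2: $K(\beta)^2\le6$.** Use (3.3) with $g_k=f_k$. Its last sum vanishes, because $(f_k)$ is a martingale. By (6.2),
$$\sum_{k<n}\big\|W_{k+1}^{-1/2}D_kf_k+W_{k+1}^{1/2}df_{k+1}\big\|_2^2\le\tfrac32\|f\|_2^2.$$
Also $\sum_k\|W_{k+1}^{1/2}df_{k+1}\|_2^2\le\frac32\|f\|_2^2$. By (3.2) and the triangle inequality,
$$\sum_k\tau(f_k^*\beta_kf_k)=\sum_{k<n}\|W_{k+1}^{-1/2}D_kf_k\|_2^2\le6\|f\|_2^2.$$

**Step 3: the term $\Lambda_\psi$.** The symbol $\psi$ is self-adjoint, and $\|d\psi\|_\infty\le1$. By (3.2),
$$E_k(d\psi_{k+1}^2)\le E_k(D_k^2)\le\tfrac32\beta_k.$$
So $\|\pi_\psi\|_{2\to2}\le3$. Estimate (5.1) with $f=1$ then gives $\|\psi\|_{\mathrm{BMO}_r}^2=\|\psi\|_{\mathrm{BMO}_c}^2\le10$. By Theorem A,
$$\|\Lambda_\psi\|_{p\to p}\le\|\pi_\psi\|_{p\to p}+\|\pi_\psi\|_{p'\to p'}\le C_p.$$

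**Step 4: the term $\Lambda_b$.** For $j<k$ we have
$$d_kT_\beta d_jf=d_k\Big(\sum_{i\ge j}\beta_i\Big)\,df_j=(d_kb)\,df_j.$$
Hence $\sum_{j<k}d_kT_\beta d_j=\pi_b$. Since $T_\beta$ and $b$ are self-adjoint,
$$\Lambda_b=T_\beta-\sum_kd_kT_\beta d_k.$$
In the dyadic case this is the sweep identity of [BP].

The last sum is the average of $M_\varepsilon T_\beta M_\varepsilon$ over all choices of signs, where $M_\varepsilon=\sum_k\varepsilon_kd_k$. By (T2), Proposition 5 and Step 2, $\|\Lambda_b\|_{p\to p}\le C_p$. With (6.3), this proves (6.1).

**Step 5: conclusion.** Interpolation and (6.1) for $p'$ give
$$\|\Lambda_\varphi\|_{2\to2}^2\le C_p\|\Lambda_\varphi\|_{p\to p}\big(\|\Lambda_\varphi\|_{2\to2}+\|d\varphi\|_\infty\big).$$
If $\|d\varphi\|_\infty\le\|\Lambda_\varphi\|_{2\to2}$, it follows that $\|\Lambda_\varphi\|_{2\to2}\le2C_p\|\Lambda_\varphi\|_{p\to p}$. Otherwise the lower bound claimed for general filtrations is trivial.

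In the dyadic case the first alternative always holds. Indeed, $d_k(\Lambda_\varphi y)=d\varphi_k\,y$ for $y\in L^2(\mathcal N_{k-1})$, and $|d\varphi_k|^2\in\mathcal N_{k-1}$. So $\|d\varphi_k\|_\infty\le\|\Lambda_\varphi\|_{2\to2}$. This also removes the term $\|d\varphi\|_\infty$ from (6.1). ∎

## 7. Proof of Theorem C

Let $r_k$ be the Rademacher functions and $e_{ij}$ the matrix units.

We *glue* a sequence of mean-zero symbols $\varphi^{(N)}$, $N\ge1$, by placing an affinely rescaled copy of $\varphi^{(N)}$ on $[2^{-N},2^{1-N})$. The resulting paraproduct is the direct sum of the rescaled paraproducts. Therefore
$$\|\pi_\varphi\|_{p\to p}=\sup_N\|\pi_{\varphi^{(N)}}\|_{p\to p}.$$
The $\mathrm{BMO}_{\mathcal M}$ norm of $\varphi$ is likewise the supremum of the norms of the pieces. The weak type $(1,1)$ constant of $\pi_\varphi$ is at least that of each piece.

### Part (1)

By Theorem A and interpolation, the set of exponents is empty or is an interval containing $(1,2]$. Scalar symbols outside BMO give the empty set.

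Let $\rho_N=\sum_{k=1}^Nr_ke_{1k}$. This is the standard example separating row and column BMO; see [BP]. We claim that for $2\le p<\infty$,
$$N^{1/2-1/p}\le\|\pi_{\rho_N}\|_{p\to p}\le C_pN^{1/2-1/p}.\tag{7.1}$$

For the lower bound take $f=\sum_{k\le N}e_{kk}$. Then $\|f\|_p=N^{1/p}$, while $\pi_{\rho_N}f=\rho_N$ has norm $N^{1/2}$.

For the upper bound, let $R^k(t)\in\ell^2$ be the $k$th row of $f(t)$. The only nonzero row of $\pi_{\rho_N}f$ is $\sum_{k\le N}r_kE_{k-1}R^k$. The Hilbert-valued Burkholder–Gundy inequality, the scalar Stein inequality and Hölder's inequality for Schatten classes give, in turn,
$$\|\pi_{\rho_N}f\|_p\le C_p\Big\|\Big(\sum_{k\le N}(E_{k-1}|R^k|)^2\Big)^{1/2}\Big\|_p\le C_p\Big\|\Big(\sum_{k\le N}|R^k|^2\Big)^{1/2}\Big\|_p\le C_pN^{1/2-1/p}\|f\|_p.$$

Now glue the symbols $c_N\rho_N$. By (7.1) and Theorem A(1):

* $c_N=N^{1/P-1/2}$ gives the set $(1,P]$, for $2\le P<\infty$;
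* $c_N=N^{1/P-1/2}\log(N+1)$ gives the set $(1,P)$, for $2<P\le\infty$.

In both cases $\int\|\varphi\|_{\mathcal M}=\sum_N2^{-N}c_N\sqrt N<\infty$.

### Part (2)

Fix integers $J,m\ge1$. Divide the times $1,\dots,J(m+1)$ into $J$ stages, writing
$$(j,i)=j(m+1)+i\qquad(0\le j<J,\ 1\le i\le m+1).$$
For $0\le j\le J$ let
$$\Omega_j=\{r_{(l,m+1)}=1\text{ for all }l<j\},\qquad\text{so that }|\Omega_j|=2^{-j}.$$
We use matrices indexed by $0,\dots,J(m+1)$, with the usual trace. This matrix algebra embeds in $\mathcal M$ with its trace multiplied by a constant, which does not affect the ratios of norms below.

**The symbol.** Put $a_{(j,1)}=0$ and $a_{(j,i)}=m^{-1/2}1_{\Omega_j}$ for $2\le i\le m+1$. This sequence is predictable. Define
$$d\varphi_k=a_kr_k(e_{k0}+e_{0k}).$$
If time $l+1$ lies in stage $j$, then $E_l1_{\Omega_{j+s}}\le2^{-s}$. Hence
$$E_l\sum_{k>l}a_k^2\le2\qquad(l\ge0).$$
Pointwise, $\|\sum_{k>l}d\varphi_k\|_{\mathcal M}^2=\sum_{k>l}a_k^2$, so $\|\varphi\|_{\mathrm{BMO}_{\mathcal M}}^2\le2$. The scalar Carleson embedding theorem gives
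$$\|\pi_\varphi g\|_2^2\le\int\sum_ka_k^2\big(E_{k-1}\|g\|_{L^2(\mathcal M)}\big)^2\le8\|g\|_2^2.\tag{7.2}$$

**The test function.** Let $(e_k)$ be the standard basis vectors. Define a vector-valued martingale by $F_0=0$ and
$$F_k=\begin{cases}F_{k-1}+2^j(mJ)^{-1/2}1_{\Omega_j}r_ke_k,&k=(j,i),\ i\le m,\\[2pt](1+r_k)F_{k-1},&k=(j,m+1).\end{cases}$$
By induction, $|F_{j(m+1)}|^2=4^j(j/J)1_{\Omega_j}$. Let $f$ be the matrix whose row $0$ is $F_{J(m+1)}$ and whose other rows vanish. Then
$$\|f\|_p=2^{J(1-1/p)}\qquad(1\le p<\infty).\tag{7.3}$$

**Singular values.** For $k\ge1$, row $k$ of $\pi_\varphi f$ is $a_kr_kF_{k-1}$. Fix $j<J$ and $t\in\Omega_j$. Consider the submatrix with rows $(j,i+1)$ and columns $(j,i')$, where $1\le i,i'\le m$. Up to signs of rows and columns, it equals
$$\frac{2^j}{m\sqrt J}\,L,\qquad L=(1_{i'\le i})_{i,i'=1}^m.$$
The singular values of the summation matrix $L$ are
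$$s_\nu(L)=\Big(2\sin\frac{(2\nu-1)\pi}{4m+2}\Big)^{-1}\ge\frac m{4\nu}\qquad(1\le\nu\le m).$$
Passing to a submatrix does not increase singular values. Therefore
$$s_\nu\big(\pi_\varphi f(t)\big)\ge\frac{2^j}{4\nu\sqrt J}\qquad(t\in\Omega_j,\ 1\le\nu\le m).\tag{7.4}$$

**The lower bound in $L^p$.** Integrate (7.4) over the disjoint sets $\Omega_j\setminus\Omega_{j+1}$, which have measure $2^{-j-1}$:
$$\|\pi_\varphi f\|_p^p\ge\frac J2\,(4\sqrt J)^{-p}\sum_{\nu\le m}\nu^{-p}.$$
Given $1<p\le2$, take $J=\lceil1/(p-1)\rceil$, and take $m$ so large that the last sum is at least $1/(p-1)$. Then $\|f\|_p\le2$ by (7.3), and
$$\|\pi_\varphi\|_{p\to p}\ge c(p-1)^{1/2-2/p}=c(p-1)^{-3/2}(p-1)^{2(p-1)/p}.$$
The last factor is bounded below by a positive constant on $(1,2]$.

**The weak type constant.** Take $m=2^J$. By (7.4), on $\Omega_j$ at least $2^j$ singular values are at least $\lambda=1/(4\sqrt J)$. Hence
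$$\lambda\,\tau\big(1_{[\lambda,\infty)}(|\pi_\varphi f|)\big)\ge\lambda\sum_{j<J}2^{-j-1}2^j=\frac{\sqrt J}8,\qquad\text{whereas }\|f\|_1=1.$$

**A single symbol.** Enumerate all pairs $(J,m)$ and glue the corresponding symbols. The result is self-adjoint and belongs to $\mathrm{BMO}_{\mathcal M}$. By (7.2) and Theorem A, its paraproduct is bounded on $L^p$ for all $1<p<\infty$. It satisfies the claimed lower bound for every $1<p\le2$, and it is not of weak type $(1,1)$. ∎

The question in [M1] asks for a projection $e$ with $\tau(1-e)\le C\|f\|_1/\lambda$ and, in particular, $\|e(\pi_\varphi f)e\|_\infty\le\lambda$. This would imply $\tau(1_{(\lambda,\infty)}(|\pi_\varphi f|))\le2\tau(1-e)$, so the example rules out that formulation too.
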